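\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pat}{\partial_t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tmax}{\Theta_{\text{max}}}
\newcommand{\LUV}{\Lambda_{\text{UV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\centerline{\Large\bf Gradient flow and fixed points of the standard model}
\vspace{2mm}
\centerline{\Large\bf with purely fermionic matter}
\vspace{.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study point-like four-fermion interactions as a replacement for the Higgs sector, for arbitrary fermion content and without imposing flavor symmetry. We prove that their renormalization group flow is a gradient flow with a constant positive metric, for every gauge group and all fixed values of the gauge couplings. For the three generations of the standard model, with 2751 real couplings, we establish a non-Gaussian fixed point that singles out the top quark, and we determine all of its relevant directions. It has two physical parameters, and its leading instability lies in the channel of the Higgs doublet. The hierarchy problem persists at finite gauge couplings: for their values between the $Z$ mass and the Planck scale, every fixed point except the shifted Gaussian one has a critical exponent larger than $1.2$. All results are derived analytically within the point-like truncation.
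\end{abstract}

\section{Introduction}

The scalar sector of the standard model describes electroweak symmetry breaking very well, but it is hard to regard it as fundamental. Its self-interaction appears to be trivial when the cutoff $\LUV$ is removed, and its mass term must be finely adjusted if the Fermi scale is to lie far below $\LUV$. An old alternative is a Higgs boson bound by four-fermion forces \cite{NJL}, in particular a condensate of top quarks \cite{MTY,BHL}. Such a theory could be fundamental if its couplings approach a non-Gaussian fixed point of the renormalization group (RG) in the ultraviolet \cite{Weinberg}.

Small deviations from a fixed point scale as $k^{-\Theta}$ with the RG scale $k$. The directions with $\Theta>0$ are called relevant. They count the free parameters, and the largest exponent $\Tmax$ measures the fine-tuning. These quantities can be obtained from the flow equation \cite{Wetterich}
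\begin{equation}
\pat\Gamma_k=\tfrac12\,\text{STr}\,\pat R_k\,(\Gamma_k^{(2)}+R_k)^{-1},\qquad t=\ln(k/\LUV).
\label{ERG}
\end{equation}
Gies, Jaeckel and Wetterich \cite{GJW} did this in the point-like truncation for a vector-like model whose large flavor symmetry leaves four couplings. They found 16 fixed points by computer algebra. They also showed that at vanishing gauge couplings every non-Gaussian one has the exponent $\Theta=2$, so that the hierarchy problem remains for weak gauge interactions. They left open the extension to the chiral fermions of the standard model, the resulting number of parameters, and the identification of the condensing channel.

Further consequences of the quadratic form of the $\beta$ functions were derived in \cite{GGJ}. Fixed-point mergers at strong gauge coupling have been studied for systems of a few couplings \cite{GJ,KGK,NS}. The four-fermion operators of the standard model have been classified at the shifted Gaussian fixed point of asymptotically safe gravity, on the basis of the flow of a representative subset \cite{EGR}. Beyond the point-like limit, an extended Gross--Neveu theory is renormalizable in four dimensions at leading order in the number of flavors \cite{CHL}; see also \cite{equiv}. To our knowledge, the relevant directions of a composite-Higgs fixed point have not been determined in the complete four-fermion basis of the standard model.

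In this letter we answer these questions within the truncation of \cite{GJW}. The key step is to show that the flow derives from a potential. All exponents are then real and can be bounded by variational arguments, however many couplings there are. We use this to establish a fixed point of the three-generation standard model with exactly two physical parameters, to bound $\Tmax$ for all fixed points at finite gauge couplings, and to classify the infrared (IR) behavior of all trajectories.

Gradient flows are familiar from scalar theories \cite{WZ}, where they lead to Michel's theorem on the uniqueness of the stable fixed point \cite{Michel}. For four-fermion couplings they are known in and near two dimensions, where these couplings are marginal \cite{twod,Reehorst}. Our argument works directly in four dimensions and includes gauge interactions.

\section{Modeling the full standard model}
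\label{sec:model}

We consider $n\geq2$ left-handed Weyl fermions in a unitary representation of a compact group $G$. The truncation contains the kinetic terms, the minimal gauge couplings and the most general Hermitian four-fermion interaction without derivatives that is invariant under $G$ and Lorentz transformations. We denote the real vector space of these interactions by $\E$. The standard model has $n=45$, namely three generations of
\[
q\,(3,2)_{1/6},\quad u^c\,(\bar3,1)_{-2/3},\quad d^c\,(\bar3,1)_{1/3},\quad l\,(1,2)_{-1/2},\quad e^c\,(1,1)_{1}.
\]
In this case $\dim\E=2751$, of which 546 couplings violate baryon number \cite{count}. The gauge couplings are set to zero until Sect.~\ref{sec:gauge}.

\medskip
Let us first show that the flow is a gradient flow. In terms of the $4n$ Hermitian components $\chi^A$ of the fermions,
\begin{equation}
\Gamma_k=\int \tfrac12\chi^T(\partial_0-\text{i}\,\vec\alpha\cdot\vec\nabla)\chi+U(\chi),\qquad
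U\propto k^{-2}\lambda_{ABCD}\,\chi^A\chi^B\chi^C\chi^D .
\end{equation}
Here the $\alpha^j$ are real symmetric Clifford matrices, and $\lambda$ is real and totally antisymmetric. The antisymmetry accounts for all Fierz identities. We regard $\lambda$ as a real symmetric matrix with row index $(AB)$ and column index $(CD)$, and introduce the positive scalar product
\begin{equation}
\ip{\lambda}{\lambda'}=\tfrac16\tr\lambda\lambda',\qquad |\lambda|^2=\ip\lambda\lambda .
\end{equation}

The regulator multiplies the kinetic term by $1+r(p^2/k^2)$. The fermion anomalous dimension vanishes, since the tadpole does not depend on the external momentum. The quartic part of Eq.~\eqref{ERG} is a regulator derivative of $\int_p\tr[G_k(p)U''G_k(p)U'']$, where $G_k$ is the regularized free propagator. For $p$ along the Euclidean time axis, $G_k(p)$ is the unit matrix divided by $\text{i}p_0(1+r)$. For such $p$ the integrand is therefore a real multiple of
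\[
(\lambda^2)_{ABCD}\,\chi^A\chi^B\chi^C\chi^D .
\]
Since $U$ is invariant, the integrand for any other direction of $p$ is the image of this expression under a Spin(4) rotation. The angular integral is thus the average over Spin(4). This group is generated by the unitary matrices $\exp(\theta\alpha^i\alpha^j)$, $i\neq j$, and $\exp(\text{i}\theta\alpha^j)$, and it is closed under complex conjugation. The average is hence a real orthogonal projection. So is the antisymmetrization, which commutes with it. Moreover, $\lambda^2$ is automatically $G$ invariant.

The loop consequently yields $\Pi(\lambda^2)$, where $\Pi$ is the orthogonal projection onto $\E$. Absorbing the radial integral into the normalization of $\lambda$, we obtain
\begin{equation}
\pat\lambda=2\lambda+Q(\lambda,\lambda),\qquad Q(\lambda,\lambda')=-3\,\Pi(\lambda\lambda'+\lambda'\lambda).
\label{flow0}
\end{equation}
The form $\ip{Q(\lambda_1,\lambda_2)}{\lambda_3}=-\tr\lambda_1\lambda_2\lambda_3$ is totally symmetric, because the three matrices are symmetric. This proves
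\begin{equation}
\pat\lambda=\nabla F,\qquad F=\tfrac16\tr\lambda^2-\tfrac13\tr\lambda^3 .
\label{grad}
\end{equation}
The stability matrix $B=\partial\beta/\partial\lambda$, with eigenvalues $-\Theta$, is the Hessian of $F$. {\it It is self-adjoint, and all critical exponents are real.}

\medskip
For applications we return to Weyl fields $\psi^{i\alpha}$, $i=1,\dots,n$. There are two types of vertices. In the vertex $\bar\psi\bar\psi\psi\psi$ both pairs have spin zero. It is described by a Hermitian matrix $V^{ij}_{kl}$ acting on symmetric pairs of internal indices. The vertex $\psi^4$ is described by an antisymmetric tensor $W$, which we view as a four-particle state of total spin zero. We also need
\begin{equation}
(JX)^i_k=V^{ij}_{kl}X^l_j,\qquad H=\sum_{a<b}V_{ab}S_{ab}.
\end{equation}
The Hermitian operator $J$ is $V$ read in the crossed channel, and $\tr J^2=\tr V^2$. The sum in $H$ runs over the six pairs of legs of $W$, and $S_{ab}=\frac14-\vec s_a\cdot\vec s_b$ projects a pair onto spin zero. On states of total spin zero, $\sum_{a<b}S_{ab}=3$.

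The matrix $\lambda$ acts as $V\otimes S$ on $\psi\psi$ pairs and as its conjugate on $\bar\psi\bar\psi$ pairs, while $W$ connects these two blocks. On $\psi\bar\psi$ pairs it acts as $J$ times the crossed form of $2S$, where the factor 2 counts the two orderings of the pair. The latter maps a $2\times2$ matrix $Y$ to $\tr Y-Y$ and has eigenvalues $1,-1,-1,-1$. Hence
\begin{equation}
|\lambda|^2=\tr V^2+\tfrac13W^\dagger W,\qquad
\tr\lambda^3=2\tr V^3-2\tr J^3+W^\dagger HW .
\label{weyl}
\end{equation}
Taking the gradient of $F$ gives
\begin{align}
\pat V^{ij}_{kl}&=2V^{ij}_{kl}-2V^{ij}_{pq}V^{pq}_{kl}+V^{ip}_{kq}V^{qj}_{pl}+V^{ip}_{lq}V^{qj}_{pk}+\mathcal O(WW^\dagger),
\label{flowV}\\
\pat W&=2(1-H)W .
\label{flowW}
\end{align}
At $W=0$ the two types of perturbations decouple. For a perturbation $h$ of $V$, with crossed form $J_h$, the Hessian is
\begin{equation}
\ip h{Bh}=2\tr h^2-4\tr(Vh^2)+4\tr(JJ_h^2).
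\label{hess}
\end{equation}

\section{Fixed points of the fermionic sector}
\label{sec:top}

Let $N_L$ fields $q$ in the fundamental representation of SU($N$) interact with $N_R$ fields $u^c$ in the antifundamental one. We take
\begin{equation}
\begin{split}
V^{qq}_{qq}&=x(1+P)+w(P_c+P_f),\qquad V^{qu}_{qu}=v+\sigma E,\\
V^{uu}_{uu}&=x'(1+P)+w'(P_c+P_f),\qquad W=0 .
\end{split}
\label{ansatz}
\end{equation}
Here $P_c$ and $P_f$ exchange color and flavor, $P=P_cP_f$, and $E/N$ projects onto the color singlet. This ansatz closes under Eq.~\eqref{flowV}. As shown in the appendix,
\begin{equation}
\begin{split}
\pat x&=2x+(NN_L-1)x^2+2(N+N_L)xw-2w^2+N_R(Nv^2+2v\sigma),\\
\pat w&=2w+(N+N_L)w^2-4xw+N_R\sigma^2,\\
\pat v&=2v-3v^2+\sigma^2+\rho v+\tilde\rho\,(Nv+\sigma),\\
\pat\sigma&=\sigma\,(2-4N\sigma-6v+\rho),
\end{split}
\label{six}
\end{equation}
with $\rho=x+N_Lw+x'+N_Rw'$ and $\tilde\rho=N_Lx+w+N_Rx'+w'$. The equations for $x',w'$ follow by exchanging $L$ and $R$.

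This provides a check of Eq.~\eqref{grad}. For $N_L=N_R=N_{\text f}$ and
\begin{equation}
x=x'=\kappa\hat\lambda_-,\quad w=w'=\kappa\hat\lambda_{\text{VA}},\quad v=-\kappa\hat\lambda_+,\quad \sigma=\tfrac12\kappa\hat\lambda_\sigma,\quad \kappa=8v_4l_1^{\text{(F)},4},
\label{dict}
\end{equation}
Eqs.~\eqref{six} reproduce all purely fermionic terms in the four $\beta$ functions of \cite{GJW}.\footnote{Eq.~(10) of \cite{KGK} differs from these $\beta$ functions in several coefficients. The complex scaling reported there at vanishing gauge coupling cannot occur for the flow \eqref{grad}.}

We now turn to the standard model. Let only one doublet $q_3$ and one singlet $t^c=u^c_3$ interact, so that $N=3$, $N_L=2$, $N_R=1$. We call these fields active and the other 36 Weyl fields spectators. Only the sum $z=x'+w'$ enters. The appendix proves that the five remaining equations have a fixed point $\lambda_*$ in the box
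\begin{equation}
\begin{gathered}
\sigma\in[0.1680,0.1684],\quad -v\in[0.0117,0.0120],\quad -w\in[0.0146,0.0149],\\
-z\in[0.0251,0.0256],\quad x\in[0.0020,0.0023].
\end{gathered}
\label{box}
\end{equation}
Vertices with spectator legs are not generated, so $\lambda_*$ is a fixed point in all of $\E$. {\it Its 2751 critical exponents are distributed as follows:}
\begin{center}
\begin{tabular}{ccl}
exponent & real multiplicity & perturbation\\ \hline
$\Theta=2$ & 1 & $\lambda_*$ itself\\
$0.297<\Theta_b<0.305$ & 6 & $q_3\,q_3\,t^c\,d^c_j$\\
$\Theta=0$ & 8 & flavor rotations of $\lambda_*$\\
$-0.032\leq\Theta_Y\leq-0.026$ & 38 & $(q_3t^c)\times$ spectator doublet bilinear\\
$\Theta<-0.6$ & 2698 & all others
\end{tabular}
\end{center}

To prove this, we first diagonalize $V$ and $J$. Both vanish on pairs containing a spectator. On the composite doublet $q_3t^c\sim(1,2)_{-1/2}$, whose projector we call $P_H$, the eigenvalue of $V$ is
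\begin{equation}
\mu_H=2v+6\sigma\in[0.984,0.987].
\end{equation}
Its other eigenvalues $\mu$ on active pairs are $2(x\pm w)$, $2z$ and $2v$. The eigenvalues $j$ of $J$ on active pairs are $x$, $x+3w$, $v\pm\sigma$, and those of the matrices
\[
\begin{pmatrix}x+2w&\sqrt2\,\sigma\\ \sqrt2\,\sigma&z\end{pmatrix},\qquad
\begin{pmatrix}7x+5w&\sqrt2\,(3v+\sigma)\\ \sqrt2\,(3v+\sigma)&4z\end{pmatrix},
\]
which belong to the channels $(8,1)$ and $(1,1)$. Estimating these by their absolute row sums, we find throughout the box
\begin{equation}
\mu<0.035\quad(\mu\neq\mu_H),\qquad |j|<0.3 .
\label{small}
\end{equation}
The linearized flow never contracts or creates a spectator leg. We can therefore treat the perturbations according to their number of spectator legs.

{\it Two or more spectator legs.} With three or four such legs there is no loop, and $\Theta=-2$. With two, the operator contains a single active bilinear. By Eqs.~\eqref{flowW} and \eqref{hess}, its exponent is $-2+2\mu$, $-2-j$ or $-2$, according to whether this bilinear is a scalar, a vector or a tensor. All these exponents lie below $-1.7$, except for $\Theta_Y=2\mu_H-2$. The spectator bilinears that can couple to the composite doublet are $q_iu^c_j$ (4 choices), $q_id^c_j$ (6) and $l_ie^c_j$ (9). This gives 19 complex couplings.

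{\it Type $W$, at most one spectator leg.} Hypercharge allows only $q_3q_3q_3\,l_j$ and $q_3q_3t^cd^c_j$. In the first case $H<3\times0.035$, so $\Theta<-1.7$. In the second case the two $q_3$ form an isospin singlet. They have either color $\bar3$ and spin 0, or color 6 and spin 1. In these color and spin bases, the operators for a pair $q_3t^c$ are
\[
E=\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix},\qquad
S=\frac14\begin{pmatrix}1&\sqrt3\\ \sqrt3&3\end{pmatrix}.
\]
Each of the two pairs $q_3t^c$ contributes the entrywise product of $2(v+\sigma E)$ and $S$ to $H$. The pair $q_3q_3$ contributes $2(x-w)$ in the first state. Thus
\begin{equation}
H=\begin{pmatrix}v+\sigma+2x-2w&\sqrt6\,\sigma\\ \sqrt6\,\sigma&3v+6\sigma\end{pmatrix}.
\end{equation}
The diagonal entries lie in $[0.1892,0.1911]$ and $[0.9720,0.9753]$. The larger eigenvalue increases with every entry and lies between $1.1485$ and $1.1524$. The smaller one is below $0.02$. For each of the three $d^c_j$ we obtain one complex coupling with exponent $\Theta_b$ and one with $\Theta<-1.9$.

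{\it Type $V$, at most one spectator leg.} In this sector we know nine independent eigenvectors. One is $\lambda_*$, with $B\lambda_*=-2\lambda_*$ \cite{GJW}. The other eight are the zero modes obtained by rotating $q_3$ into $q_{1,2}$ and $t^c$ into $u^c_{1,2}$. Now consider the perturbations with $hP_H=0$. For these, Eqs.~\eqref{hess} and \eqref{small} give
\begin{equation}
\ip h{Bh}\geq(2-0.14-1.2)\,|h|^2=0.66\,|h|^2 .
\end{equation}
A gauge-invariant $h$ in this sector can map the composite doublet only to $q_3t^c$, $q_{1,2}t^c$ or $q_3u^c_{1,2}$. The condition $hP_H=0$ therefore consists of one real and four complex equations, and has codimension nine. Since $B$ is self-adjoint, the min-max principle shows that at most nine of its eigenvalues lie below $0.66$. These are the nine that we know, and the table is proved.

\medskip
The zero modes only move $\lambda_*$ along its symmetry orbit. The six directions with exponent $\Theta_b$ form a triplet under the unbroken U(3) acting on $d^c$, so only their modulus is physical. {\it The fixed point therefore has exactly two physical parameters and no physical marginal coupling.} The first parameter sets the Fermi scale. The second selects one field $b^c$ and multiplies an operator of the type $(q_3t^c)(q_3b^c)$. This is the operator that was introduced in \cite{MTY} to generate the bottom mass from the top condensate. All baryon-number violating operators are irrelevant.

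\section{Finite gauge couplings}
\label{sec:gauge}

We next include gauge couplings $\alpha_r=g_r^2/4\pi$ for the simple and abelian factors of $G$. We treat them as fixed parameters, so that exponents refer to the fermionic block of the stability matrix. As in \cite{GJW}, we use the Landau gauge and the linear regulator \cite{Litim}. Triangle and box diagrams add a linear and a constant term to Eq.~\eqref{flow0},
\begin{equation}
\pat\lambda=c+(2+L)\lambda+Q(\lambda,\lambda).
\label{flowg}
\end{equation}
Let $\tau_r=T^z_r\otimes T^z_r$ and $\tau=\sum_r(\alpha_r/\pi)\tau_r$, and let $C_r$ be the adjoint Casimir invariant. Then $c$ is of type $V$, and
\begin{equation}
\begin{gathered}
LV=\tfrac32(\tau V+V\tau),\qquad LW=\sum_{a<b}\tau_{ab}\big(2S_{ab}-\tfrac12\big)W,\\
c=-\frac98\,\tau^2-\frac9{64}\sum_rC_r\Big(\frac{\alpha_r}\pi\Big)^2\tau_r .
\end{gathered}
\label{Lc}
\end{equation}

Indeed, a triangle diagram exchanges a gauge boson between two legs and carries the group factor $\tau$. If these legs have the Dirac structure $\Gamma$, with $\gamma_\mu\Gamma\gamma_\mu=\nu\Gamma$, the angular average with the transverse propagator gives the factor $\nu^2/4-1$. This equals $3$, $0$, $-1$ for scalars, vectors and tensors, and it fixes $L$ up to one constant. The two boxes have the group factors $\tau^2$ and $\tau^2+\frac12\sum_rC_r(\alpha_r/\pi)^2\tau_r$, which leaves two more constants. None of the three depends on the group or on the representation. They can therefore be read off from the nonabelian terms of \cite{GJW}. In the variables \eqref{dict}, with $\kappa=1/8\pi^2$, these include
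\[
\pat\sigma\supset-\frac{3\alpha}\pi\,\frac{N^2-1}{2N}\,\sigma,\qquad
\pat x\supset-\frac3{256}\Big(9+\frac{12}{N^2}\Big)\frac{\alpha^2}{\pi^2}.
\]
This yields Eq.~\eqref{Lc}, which then also reproduces the remaining nonabelian terms.\footnote{The terms linear in $e^2$ printed in \cite{GJW} are half of those given by Eq.~\eqref{Lc}. The gradient property does not depend on this coefficient.}

Being a sum of Hermitian two-body operators, $L$ is self-adjoint. {\it The flow is thus a gradient flow at all gauge couplings}, with
\begin{equation}
F=\ip c\lambda+\tfrac12\ip\lambda{(2+L)\lambda}-\tfrac13\tr\lambda^3 .
\end{equation}

The fixed point of Sect.~\ref{sec:top} survives for sufficiently small $\alpha_r$. To see this, we restrict the flow to the couplings invariant under the $\text U(2)\times\text U(2)$ acting on $q_{1,2}$ and $u^c_{1,2}$. This subspace contains no zero mode, so the implicit function theorem applies. In the full space, the eight zero modes are protected by flavor symmetry. The other exponents keep their signs by continuity.

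\medskip
At finite gauge couplings, a fixed point is in general no longer an eigenvector of its stability matrix, and the argument of \cite{GJW} for $\Theta=2$ is lost. It can be replaced as follows. Suppose that there is a stable fixed point $\lambda_0$, meaning that $B_0=B(\lambda_0)$ has a lowest eigenvalue $\omega>0$. {\it Then every other fixed point satisfies
\begin{equation}
\Tmax\geq\omega ,
\label{bound}
\end{equation}
and at least one of them has exactly one relevant direction.}

For the first claim, let $\lambda_1$ be another fixed point and $\delta=\lambda_1-\lambda_0$. Since $\beta$ is quadratic,
\[
[B(\lambda_1)+B_0]\,\delta=2[\beta(\lambda_1)-\beta(\lambda_0)]=0 .
\]
Hence $\ip\delta{B(\lambda_1)\delta}\leq-\omega|\delta|^2$. As $B(\lambda_1)$ is self-adjoint, it has an eigenvalue not exceeding $-\omega$. This is a quantitative analogue of Michel's theorem \cite{Michel}.

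For the second claim we adapt an extremal argument known from commutative algebras with an invariant metric \cite{Tkachev}. The cubic form $C(u)=\ip u{Q(u,u)}$ does not vanish identically on $\E$. Indeed, $\E$ contains $V=1+P$, for which Eq.~\eqref{flowV} gives $Q(V,V)=(n-1)V$. Let $C$ attain its minimum $-m<0$ on the ellipsoid $\ip u{B_0u}=1$ at the point $u$. The Lagrange condition is $Q(u,u)=-mB_0u$, so $\lambda_1=\lambda_0+u/m$ is a fixed point. The second-order condition reads
\[
6\ip h{Q(u,h)}+3m\ip h{B_0h}=3m\ip h{B(\lambda_1)h}\geq0\qquad\text{for }\ip h{B_0u}=0 .
\]
There is thus at most one relevant direction, and by Eq.~\eqref{bound} exactly one.

\medskip
It remains to show that $\lambda_0$ exists and to estimate $\omega$. For $|\lambda|=1$ and $y^2=\tr V^2$, Eq.~\eqref{weyl} and $\|H\|\leq3y$ give
\[
|\tr\lambda^3|\leq4y^3+9y(1-y^2)<K,\qquad K=4.65 .
\]
This constant is independent of $n$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal \cite{Banach}, so $|Q(\lambda,\lambda')|\leq K|\lambda||\lambda'|$. Furthermore, $\sum_{a<b}|2S_{ab}-\frac12|=6$ implies $2+L\geq a$, where $a=2-6\|\tau\|$.

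Assume $a>0$ and $a^2>4K|c|$, and let $R$ be the smaller root of $KR^2-aR+|c|=0$. The map $\lambda\mapsto-(2+L)^{-1}[c+Q(\lambda,\lambda)]$ sends the ball $|\lambda|\leq R$ into itself. By Brouwer's theorem, the ball contains a fixed point $\lambda_0$, the shifted Gaussian one. It obeys
\begin{equation}
\omega\geq a-2KR=\sqrt{(2-6\|\tau\|)^2-4K|c|}\,.
\label{omega}
\end{equation}
For vanishing gauge couplings, Eqs.~\eqref{bound} and \eqref{omega} reduce to the bound $\Tmax\geq2$ of \cite{GJW}.

In the standard model, the largest Casimir invariants of the three group factors are $\frac43,\frac34,1$, and the total Dynkin indices are $6,6,10$. Therefore
\begin{equation}
\begin{gathered}
\pi\|\tau\|\leq\tfrac43\alpha_3+\tfrac34\alpha_2+\alpha_Y,\qquad
\pi^2\tr\tau^2=288\,\alpha_3^2+108\,\alpha_2^2+100\,\alpha_Y^2,\\
|c|\leq\Big(\frac98\|\tau\|+\frac9{64\pi}\max_rC_r\alpha_r\Big)\sqrt{\tr\tau^2}\,,
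\end{gathered}
\end{equation}
where the trace runs over $\mathbb C^{45}\otimes\mathbb C^{45}$. The range $\alpha_3\leq0.12$, $\alpha_2\leq0.034$, $\alpha_Y\leq0.02$ covers the perturbative gauge couplings from the $Z$ mass to the Planck scale. In this range $\|\tau\|<0.0655$, $\tr\tau^2<0.437$ and $|c|<0.06$. We conclude that
\begin{equation}
\Tmax>1.2\qquad\text{for every fixed point other than }\lambda_0 .
\end{equation}
If all three couplings are at most $1/30$, as they are at high scales, the same formulas give $\Tmax>1.75$.

It was suggested in \cite{GJW} that strong gauge interactions could make $\Tmax$ small. Equation~\eqref{bound} restricts this possibility for every gauge group and fermion content. As long as a stable fixed point exists, a small $\Tmax$ in the fermionic block requires a nearly marginal direction at the stable fixed point as well.

\section{Flow towards symmetry breaking}

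A large hierarchy might also be generated far from all fixed points, by a flow that lingers near a cycle or a more complicated attractor. The potential excludes this. We keep the gauge couplings fixed and assume that $\lambda_0$ exists. {\it Towards the IR, every trajectory then converges to $\lambda_0$, diverges at a finite scale $k_{\text{SB}}$, or converges to a fixed point with $\Tmax\geq\omega$. The initial values of the last kind form a closed set $\Sigma$ of measure zero. For bounded initial values, $k_{\text{SB}}/\LUV\to0$ is possible only by approaching $\Sigma$.}

We use the concavity method of \cite{Levine}. Let a dot denote the derivative with respect to $s=-t$. We set $\delta=\lambda-\lambda_0$ and $D=|\delta|^2$, and normalize $F(\lambda_0)=0$. Then $F=\frac12\ip\delta{B_0\delta}+\frac13C(\delta)$, and
\begin{equation}
\dot F=-|\dot\delta|^2,\qquad \dot D=\ip\delta{B_0\delta}-6F\geq\omega D-6F .
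\label{DF}
\end{equation}
Suppose that $F<0$ at some $s_0$. From then on,
\[
-\dot F\geq\frac{\dot D^2}{4D}\geq\frac32\,|F|\,\frac{\dot D}D ,
\]
so $|F|/D^{3/2}$ does not decrease. Integrating $\dot D\geq6|F|$ shows that $D$ diverges no later than $s_0+D(s_0)/(3|F(s_0)|)$.

Suppose instead that $F$ stays nonnegative. Then $\int|\dot\delta|^2\leq F(0)$, and hence $|\delta(s)|\leq|\delta(0)|+\sqrt{sF(0)}$. The trajectory exists for all $s$. It obeys $D\leq6F(0)/\omega$, since otherwise Eq.~\eqref{DF} would force exponential growth. A bounded trajectory of an analytic gradient flow converges to a fixed point \cite{Loj}. Together with Eq.~\eqref{bound}, this establishes the three cases.

The divergent trajectories are those that reach $F<0$. Their initial values form an open set, on which $\ln(\LUV/k_{\text{SB}})$ is locally bounded by the estimate above. The basin of $\lambda_0$ is open too. Hence $\Sigma$ is closed and contains every accumulation point of initial values with $k_{\text{SB}}/\LUV\to0$. Finally, the center-stable manifold theorem \cite{Shub} states that the trajectories remaining near an unstable fixed point lie in a submanifold of positive codimension. Countably many such neighborhoods cover the unstable fixed points. The preimages of their submanifolds at integer $s$ cover $\Sigma$, which therefore has measure zero.

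\medskip
Let us now identify the unstable channel for the fixed point of Sect.~\ref{sec:top}, at vanishing gauge couplings. The trajectory leaving it along the leading relevant direction towards strong coupling is
\begin{equation}
\lambda(k)=f(k)\,\lambda_*,\qquad f(k)=\frac{k^2}{k^2-k_{\text{SB}}^2}.
\end{equation}
All five couplings diverge together, which is the difficulty met in \cite{GJW}. The channels can nevertheless be distinguished by their susceptibilities, as is customary for correlated electrons \cite{CTV}.

An infinitesimal source $\epsilon$ for a bilinear is renormalized by the same diagram as an operator with two spectator legs. Thus $\pat\epsilon=-2\mu f\epsilon$ in a scalar channel and $\pat\epsilon=jf\epsilon$ in a vector channel, while tensor sources do not run. The solutions are proportional to $(k^2-k^2_{\text{SB}})^{-\mu}$ and $(k^2-k^2_{\text{SB}})^{j/2}$. The susceptibility is proportional to $\int dt\,k^2\epsilon^2$. It diverges at $k_{\text{SB}}$ precisely if $\mu\geq\frac12$ or $j\leq-1$. By Eq.~\eqref{small}, {\it the only divergent susceptibility is that of the color-singlet doublet $q_3t^c$}. It grows as $(k-k_{\text{SB}})^{1-2\mu_H}$. The instability has the quantum numbers needed to break the electroweak group to electromagnetism.

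\section{Conclusions}

We have shown that the point-like four-fermion flow is a gradient flow for arbitrary chiral fermions and gauge groups. This allowed us to extend the analysis of \cite{GJW} from four couplings to the complete basis of the standard model. That basis contains a fixed point of the top-condensation type. No symmetry is needed to keep the light generations away from the composite doublet, since the corresponding couplings are irrelevant. Apart from the gauge couplings, two parameters remain: the Fermi scale and a coupling of the bottom quark.

The hierarchy problem is not relieved by the additional couplings or by gauge interactions of realistic strength. Every fixed point other than the shifted Gaussian one has $\Tmax>1.2$, and there are no cycles or other attractors that could take its place.

These results have definite limits. The two relevant perturbations preserve the chiral symmetries of the light quarks and leptons, whose masses would need another source. We have not addressed the triviality of the hypercharge sector. Our statements at finite gauge coupling do not include the running of these couplings. Above all, the point-like truncation is not a controlled approximation in four dimensions. Momentum-dependent vertices supply further marginal couplings at large flavor number \cite{CHL,equiv}, and they could change the sign of an exponent as small as $\Theta_Y$. Whether the fixed point survives their inclusion remains open.

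\appendix
\section{Existence of the fixed point}

We first derive Eqs.~\eqref{six}. Let $\T_c$ and $\T_f$ replace the color or flavor factor of a matrix by its trace times unity, and let $\T=\T_c\T_f$. The crossed forms of $1,P,P_f,P_c$ are $\T,1,\T_c,\T_f$. On the $q\bar q$ block we have $\T_c^2=N\T_c$ and $\T_f^2=N_L\T_f$. Including the intermediate $u^c$ pairs, this block of $J^2$ is
\begin{align*}
&\big[(NN_L+2)x^2+2(N+N_L)xw+2w^2+N_R(Nv^2+2v\sigma)\big]\T+x^2\\
&\qquad+(2xw+Nw^2)\T_c+(2xw+N_Lw^2+N_R\sigma^2)\T_f .
\end{align*}
This is the second quadratic term of Eq.~\eqref{flowV}. The third follows from it by $\T\leftrightarrow1$ and $\T_c\leftrightarrow\T_f$. The first is $-4(x^2+w^2)(1+P)-8xw(P_c+P_f)$. For the component $V^{qu}_{qu}$, the three quadratic terms are
\[
-4(v+\sigma E)^2,\qquad \rho\,(v+\sigma E)+\tilde\rho\,(Nv+\sigma),\qquad v^2+\sigma^2+2v\sigma E .
\]
Collecting terms with $E^2=NE$ gives Eqs.~\eqref{six}.

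For $N=3$, $N_L=2$, $N_R=1$ and $\sigma\neq0$, the fixed-point equations can be written as
\begin{gather*}
\sigma=\frac{2-6v+x+2w+z}{12},\qquad
-v=\frac{\sigma(\sigma+2x+w+z)}{2-3v+7x+5w+4z},\qquad
-w=\frac{\sigma^2}{2+5w-4x},\\
-z=\frac{\sigma^2+2v\sigma+3v^2}{1+z},\qquad
x=\frac{2w^2-3v^2-2v\sigma}{2+5x+10w}.
\end{gather*}
Inserting the endpoints of the box \eqref{box} term by term and rounding outwards, we find
\begin{center}
\begin{tabular}{cccc}
& numerator & denominator & quotient\\ \hline
$\sigma$ & $[2.0168,2.0200]$ & $12$ & $[0.16806,0.16834]$\\
$-v$ & $[0.02209,0.02245]$ & $[1.8722,1.8787]$ & $[0.01175,0.01200]$\\
$-w$ & $[0.02822,0.02836]$ & $[1.9163,1.9190]$ & $[0.01470,0.01480]$\\
$-z$ & $[0.02459,0.02486]$ & $[0.9744,0.9749]$ & $[0.02522,0.02552]$\\
$x$ & $[0.00392,0.00408]$ & $[1.8610,1.8655]$ & $[0.00210,0.00220]$
\end{tabular}
\end{center}
The right-hand sides thus map the box continuously into itself. By Brouwer's theorem it contains a solution. All estimates of Sect.~\ref{sec:top} hold on the whole box, and hence at this fixed point.

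\end{document}
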